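\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\Qr}{Q^{\rm reg}}
\newcommand{\Qs}{Q^{\rm sing}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Chains of alternating bubbles in the ball]{Arbitrarily long chains of alternating bubbles for an almost critical problem in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-\Delta u=|u|^{2^*-2-\eps}u$ with Dirichlet conditions in the unit ball of $\R^N$, $N\ge3$, for small $\eps>0$. Solutions with $k$ bubbles of alternating sign on a diameter were known for $k\le4$. We prove that they exist for every $k$ in every dimension. For each odd $k\ge5$ we obtain two of them. The nodal surface of the first one does not reach the boundary, and for large $k$ that of the second one does. The proof combines a compactness theorem for the reduced energy with linking and degree arguments.
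\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\cB$ be the unit ball of $\R^N$, $N\ge3$, and $2^*=\frac{2N}{N-2}$. Our subject is the blow-up, as $\eps\to0^+$, of sign-changing solutions of
\begin{equation}\label{pb}
-\Delta u=|u|^{2^*-2-\eps}u\ \text{ in }\cB,\qquad u=0\ \text{ on }\pa\cB .
\end{equation}

For positive solutions in bounded domains the blow-up is described in \cite{BLR,Han,Rey}, and convexity of the domain allows only one blow-up point \cite{GT}. Nodal solutions have many more shapes. Bartsch, Micheletti and Pistoia \cite{BMP} found a solution with two bubbles of opposite sign in every smooth bounded domain, and alternating regular polygons of bubbles in the ball. Towers of bubbles at a single point were built in \cite{MP,PW}.

Bubbles of alternating sign on a line were studied by Bartsch, D'Aprile and Pistoia. In \cite{BDP2} they obtained four bubbles in convex symmetric domains. In \cite{BDP}, the starting point of this paper, they found two solutions of \eqref{pb} with three bubbles, and showed that the nodal surface reaches $\pa\cB$ for exactly one of them. They pointed out that longer chains were an open problem.

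Recently Rago, Vaira and Wu \cite{RVW} proved that the reduced energy of \cite{BDP} has exactly two critical points, both nondegenerate. They also replaced the two outer bubbles by a regular polygon: a triangle is possible only for $N\ge13$, and a larger polygon never. For a different equation, the Brezis--Nirenberg problem in dimension four, Pistoia, Rago and Vaira \cite{PRV} obtained up to five aligned bubbles and asked about longer chains. For \eqref{pb} we know of no result with more than four aligned blow-up points.

Here we treat chains of every length. Let
$$
U_{\delta,\xi}(x)=(N(N-2))^{\frac{N-2}4}\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{N-2}2},
$$
let $P:\cD^{1,2}(\R^N)\to H^1_0(\cB)$ be the orthogonal projection, and $e_1=(1,0,\dots,0)$. A \emph{$k$-chain} is a family $u_\eps$, $0<\eps<\eps_0$, of solutions of \eqref{pb}, axially symmetric about $\R e_1$, such that
$$
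u_\eps=\pm\sum_{i=1}^k(-1)^iPU_{\delta_{i,\eps},\,\rho_{i,\eps}e_1}+o(\sqrt\eps)\quad\text{in }H^1_0(\cB).
$$
Here the numbers $\delta_{i,\eps}\,\eps^{-1/(N-2)}$ must stay in a compact subset of $(0,\infty)$, and the points $-1<\rho_{1,\eps}<\dots<\rho_{k,\eps}<1$ must stay away from each other and from $\pm1$.

\begin{theorem}\label{main}
Let $N\ge3$ and $m\ge2$.

a) Problem \eqref{pb} has a $2m$-chain.

b) Problem \eqref{pb} has two $(2m+1)$-chains $u_{1,\eps}$, $u_{2,\eps}$, which are different even up to sign and rotations. Both are even in $x_1,\dots,x_N$ and have a positive bubble at the origin.

c) The bubbles of $u_{1,\eps}$ are centred at $0,\pm r_1e_1,\dots,\pm r_me_1$, where $0<r_j<\frac14r_{j+1}$ for $j<m$ and $r_m<\frac12$. The exterior normal derivative satisfies $(-1)^{m+1}\pa_\nu u_{1,\eps}>0$ on $\pa\cB$.

d) There is $m_0=m_0(N)$ such that for $m\ge m_0$ one can choose $u_{2,\eps}$ so that its outermost bubbles lie in $\{|x|>\frac12\}$ and $\pa_\nu u_{2,\eps}$ changes sign on $\pa\cB$.
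\end{theorem}

\begin{remark}
a) Together with \cite{BDP,BMP}, the theorem gives a $k$-chain for all $k\ge2$ and $N\ge3$. The case $m=2$ of part a) is contained in \cite{BDP2}. Parts b)--d) extend the main theorem of \cite{BDP}, which is the case $m=1$.

b) The nodal surface of $u$ is the closure of $\{x\in\cB:u(x)=0\}$. It misses $\pa\cB$ for $u_{1,\eps}$ and meets $\pa\cB$ for the solution in d). For $2\le m<m_0$ we prove that $u_{2,\eps}$ exists, but we do not determine its boundary behaviour.

c) It was observed in \cite{BDP} that the two three-bubble solutions cancel each other topologically. Lemma~\ref{zero} shows that such a cancellation occurs for every odd $k$. This is how we find the second solution.
\end{remark}

Section~\ref{setting} recalls the finite-dimensional reduction. In Section~\ref{comp} we prove the Palais--Smale condition for the reduced energy with any number of aligned bubbles. Section~\ref{exist} contains the existence proofs. For even $k$ we use a linking argument. For odd $k$ we find a region where the equations can be deformed into a linear system, by estimates that are uniform in $k$. Normal derivatives are studied in Section~\ref{profile}.

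\section{Setting of the problem}\label{setting}

Throughout the paper $n=N-2$. Up to a constant factor, the Green's function of $\cB$ is
$$
G(x,y)=|x-y|^{-n}-(|x|^2|y|^2+1-2x\cdot y)^{-n/2}.
$$
Fix $k\ge2$ and alternating signs $s_1,\dots,s_k$, the middle one being $+1$ if $k$ is odd. On
$$
\cD=\{z=(\La,\rho)\in(0,\infty)^k\times\R^k:\ -1<\rho_1<\dots<\rho_k<1\}
$$
define the reduced energy $\Psi=\frac12Q-\sum_i\log\La_i$, where $Q=\Qr+\Qs$ and
$$
\Qr=\sum_{i,j}\frac{s_is_j\La_i\La_j}{(1-\rho_i\rho_j)^n},\qquad
\Qs=-\sum_{i\ne j}\frac{s_is_j\La_i\La_j}{|\rho_i-\rho_j|^n}.
$$
For odd $k$ let $\cD_e\subset\cD$ be given by $\La_i=\La_{k+1-i}$ and $\rho_i=-\rho_{k+1-i}$. Put
$$
V_\eps(z)=\sum_is_iPU_{\delta_i,\rho_ie_1},\quad \delta_i=(c_N\eps\La_i^2)^{1/n},\qquad
\varphi_z=\sum_is_i\La_iG(\cdot,\rho_ie_1).
$$
For a suitable constant $c_N>0$ the Lyapunov--Schmidt reduction reads as follows. See \cite{BMP} and \cite[Section~2]{BDP2}, and also \cite[Section~2]{RVW} for the normalization and the use of symmetries.

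\begin{proposition}\label{red}
Let $\cD'$ be open with compact closure in $\cD$. For small $\eps>0$ there are $C^1$ maps $\phi_\eps:\overline{\cD'}\to H^1_0(\cB)$ and $\Psi_\eps:\overline{\cD'}\to\R$ with the following properties. As $\eps\to0$, $\|\phi_\eps\|=o(\sqrt\eps)$ uniformly and $\Psi_\eps\to\Psi$ in $C^1(\overline{\cD'})$. If $z\in\cD'$ is a critical point of $\Psi_\eps$, then $V_\eps(z)+\phi_\eps(z)$ is an axially symmetric solution of \eqref{pb}. If $k$ is odd, the same holds for critical points of $\Psi_\eps|_{\cD_e}$, and the solution is then even in all variables.
\end{proposition}

We also need the limit profile of these solutions, cf.\ \cite[Lemma~4.5]{BMP}.

\begin{lemma}\label{lim}
Let $u_\eps=V_\eps(z_\eps)+\phi_\eps(z_\eps)$ be solutions as above, with $z_\eps\to z$ along a sequence $\eps\to0$. Then $\eps^{-1/2}u_\eps$ converges to a positive multiple of $\varphi_z$ in $C^1_{loc}(\overline\cB\setminus\{\rho_1e_1,\dots,\rho_ke_1\})$.
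\end{lemma}

\begin{proof}
Let $f(u)=|u|^{2^*-2-\eps}u$. By H\"older's inequality $\|f(u_\eps)-f(V_\eps)\|_{L^1}\le C\|\phi_\eps\|=o(\sqrt\eps)$. Hence $\eps^{-1/2}f(u_\eps)$ has the same limit in the sense of measures as $\eps^{-1/2}f(V_\eps)$, namely point masses $c\,s_i\La_i$ at $\rho_ie_1$, with $c>0$. Away from these points $u_\eps=O(\sqrt\eps)$ in $H^1$, so the potential $|u_\eps|^{2^*-2-\eps}$ tends to $0$ in $L^{N/2}$. The Brezis--Kato iteration and elliptic estimates bound $\eps^{-1/2}u_\eps$ there in $C^{1,\alpha}$ up to the boundary, and the claim follows.
\end{proof}

Two scalings will be used. The dilation $(\La,\rho)\mapsto(s^{n/2}\La,s\rho)$ preserves $\Qs$, while
\begin{equation}\label{dil}
\Qr(s^{n/2}\La,s\rho)=\sum_{p\ge0}\binom{n+p-1}{p}s^{n+2p}\Big(\sum_is_i\La_i\rho_i^p\Big)^2 .
\end{equation}
The inner sums do not all vanish, by Vandermonde's determinant. So \eqref{dil} is positive, has a positive derivative in $s$, and tends to $0$ as $s\to0$. Secondly, on $\cN:=\{Q<0\}$ we have
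\begin{equation}\label{scal}
\Psi(s\La,\rho)\le\Psi(\La,\rho)-k\log s\qquad\text{for }s\ge1 .
\end{equation}
We write $\Psi^c=\{\Psi\le c\}$.

\section{A compactness property}\label{comp}

Set $\rho_i=\tanh t_i$, $\La_i=\mu_i\cosh^{-n}t_i$ and $d_l=t_{l+1}-t_l$. The coordinates
$$
\log\mu_i\ \ (1\le i\le k),\qquad \log\sinh d_l\ \ (1\le l<k),\qquad t_1+t_k
$$
identify $\cD$ with $\R^{2k}$. Gradients and balls refer to this Euclidean structure. The set $\cD_e$ is the fixed space of an orthogonal involution, so gradients of invariant functions are tangent to it. The function
\begin{equation}\label{rest}
\Psi-\tfrac12Q=-\sum_i\log\mu_i+n\sum_i\log\cosh t_i
\end{equation}
has a bounded gradient. Put
$$
\omega_{ij}=\frac{\La_i\La_j}{|\rho_i-\rho_j|^n}=\frac{\mu_i\mu_j}{\sinh^n|t_i-t_j|},\qquad
E=\sum_i\mu_i^2+\sum_{i<j}\omega_{ij},\qquad Q_\tau=Q-2\tau\omega_{1k}.
$$

\begin{proposition}\label{key}
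There is $c>0$ such that $|\nabla Q|\ge cE$ on $\cD$. If $k$ is odd and $\bar\tau>0$, there is $c>0$ such that $|\nabla Q_\tau|\ge cE$ on $\cD_e$ for all $\tau\in[0,\bar\tau]$.
\end{proposition}

An inequality of this kind for the kernel $|x-y|^{-1}$ in the whole space was conjectured by Bahri and Xu \cite{BX}, and proved for collinear points by Chen, Ge, Jia and Lu \cite{CGJL}. To exclude collisions we use the positivity of a Pfaffian, a question which goes back to Albouy and Moeckel \cite{AM}; see \cite{Fe} and, for convex kernels, Johnson \cite{Jo}. We claim no novelty for the next lemma. We include a proof by the classical tools of Jacobi matrices and Wick's formula.

\begin{lemma}\label{pf}
Let $y_1<\dots<y_{2p}$. The skew-symmetric matrix with entries $(y_j-y_i)^{-n-1}$ for $i<j$ has a positive Pfaffian. This remains true if the entry $(1,2p)$ is increased, or if all entries $(i,2p)$, $i<2p$, are replaced by $1$.
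\end{lemma}

\begin{proof}
We show that $f(y)=y^{-n-1}$ satisfies
\begin{equation}\label{pfi}
\Pf\big(f(y_j-y_i)\big)_{i<j}\ge\prod_{i=1}^pf(y_{2i}-y_{2i-1}).
\end{equation}
Since $f$ is the Laplace transform of a positive function, it suffices to prove \eqref{pfi} for $f(y)=\langle v,e^{yJ}v\rangle$, where $J$ is a diagonal $M\times M$ matrix with distinct diagonal entries and $v$ is a unit vector without zero components. Orthonormalizing $v,Jv,J^2v,\dots$ gives a basis $v_1=v,v_2,\dots,v_M$ in which $J$ is tridiagonal with nonnegative off-diagonal entries.

Give the exterior algebra of $\R^M$ the orthonormal basis $v_{i_1}\wedge\dots\wedge v_{i_q}$, $i_1<\dots<i_q$, $q\ge0$. The derivation $\hat J$ induced by $J$ has nonnegative off-diagonal entries, because replacing an index by a neighbouring one requires no reordering. Thus $e^{y\hat J}$ has nonnegative entries for $y\ge0$. So does $\psi=v\wedge{}+\iota_v$, where $\iota$ denotes contraction.

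Let $\psi_i=e^{y_i\hat J}\psi e^{-y_i\hat J}=(e^{y_iJ}v)\wedge{}+\iota_{e^{-y_iJ}v}$. Then $\langle1,\psi_i\psi_j1\rangle=f(y_j-y_i)$. By Wick's formula the Pfaffian equals
$$
\langle1,\psi_1\cdots\psi_{2p}1\rangle=\big\langle1,\psi\, e^{(y_2-y_1)\hat J}\,\psi\cdots\psi\, e^{(y_{2p}-y_{2p-1})\hat J}\,\psi1\big\rangle .
$$
All matrices on the right have nonnegative entries. Inserting the projection onto $1$ after every second $\psi$ therefore gives a lower bound, which is \eqref{pfi}.

The coefficient of the entry $(1,2p)$ in the Pfaffian is the Pfaffian for $y_2,\dots,y_{2p-1}$, which is positive. For the last claim multiply \eqref{pfi} by $y_{2p}^{n+1}$ and let $y_{2p}\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We treat both claims together, with $\tau=0$ for the first. Let $\gamma_{1k}=\gamma_{k1}=1+\tau$ and $\gamma_{ij}=1$ otherwise. Then
$$
Q_\tau=\sum_i\mu_i^2+2\sum_{i<j}W_{ij},\qquad W_{ij}=-s_is_j\,\omega_{ij}\big(\gamma_{ij}-\tanh^n|t_i-t_j|\big).
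$$
This does not depend on $t_1+t_k$. The other components of $\frac12\nabla Q_\tau$ are
$$
M_i=\mu_i^2+\sum_{j\ne i}W_{ij},\qquad F_l=-\tanh d_l\sum_{i\le l<j}h_{ij}W_{ij},
$$
where, with $t=t_j-t_i$,
\begin{equation}\label{h}
0<h_{ij}=-\pa_t\log|W_{ij}|=n\coth t\;\frac{\gamma_{ij}-\tanh^{n+2}t}{\gamma_{ij}-\tanh^nt}\le N\coth t .
\end{equation}
In particular the coefficients $h_{ij}\tanh d_l$ in $F_l$ are at most $N$.

Suppose the proposition fails. By homogeneity in $\mu$ there is a sequence, whose index we omit, with $E=1$, $M_i\to0$ and $F_l\to0$. We pass to subsequences so that all quantities below have limits, possibly infinite. Call a pair $\{i,j\}$ \emph{active} if $\lim\omega_{ij}>0$. Only active pairs contribute to the limits of the sums in $M_i$ and $F_l$.

\emph{Case 1: $|t_i-t_j|\to0$ for some active pair.} Let $\{i_0,j_0\}$ be an active pair with the smallest distance $r=|t_{i_0}-t_{j_0}|$. Let $I$ be the interval of indices $a$ with $t_a-t_{i_0}=O(r)$. For $a\in I$ put $y_a=\lim(t_a-t_{i_0})/r$ and $\nu_a=\mu_ar^{-n/2}$. For distinct $a,b\in I$ the bound $\omega_{ab}\le1$ gives $\nu_a\nu_b=O(1)$. By the minimality of $r$, the pair $\{a,b\}$ is active if and only if $\lim\nu_a\nu_b>0$, and then $y_a\neq y_b$. Moreover, if $a,b\in I$ and $j\notin I$, then $r\coth|t_a-t_j|\to0$. By \eqref{h} this implies
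\begin{equation}\label{ratio}
\frac{g(|t_a-t_j|)}{g(|t_b-t_j|)}\to1\qquad\text{for }g=\sinh^{-n}\text{ and for }g=\sinh^{-n}-\cosh^{-n}.
\end{equation}

Assume that $\nu_a\to\infty$ for some $a\in I$, and let $b\in I\setminus\{a\}$. Then $\nu_b\to0$ and $\mu_b\to0$, and no pair in $I\setminus\{a\}$ is active. For $j\notin I$ we have $\omega_{bj}=(1+o(1))\omega_{aj}\nu_b/\nu_a\to0$. Hence $M_b\to0$ forces $W_{ab}\to0$, that is, $\omega_{ab}\to0$. So $I$ contains no active pair, which is false.

Thus all $q_a=s_a\lim\nu_a$ are finite. The set $S=\{a\in I:q_a\ne0\}$ contains $i_0$ and $j_0$, and the points $y_a$, $a\in S$, are distinct. Let $K$ be the skew-symmetric matrix with $K_{ab}=\gamma_{ab}(y_b-y_a)^{-n-1}$ for $a<b$ in $S$. Between two consecutive elements of $S$ there is a gap $l$ with $\lim d_l/r>0$. Pairs not contained in $I$ contribute $o(1)$ to $F_l$, by \eqref{h}. Therefore
$$
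\sum_{a,b\in S,\ a\le l<b}q_aK_{ab}q_b=0 .
$$
Taking differences of these identities we obtain $Kq=0$.

If exactly one of $1,k$ lies in $I$, then $\tau\omega_{1k}\to0$. Indeed, for $\tau>0$ we have $\mu_1=\mu_k=O(r^{n/2})$, while $(t_k-t_1)/r\to\infty$. So in all cases \eqref{ratio} gives a number $h$ such that $\sum_{j\notin I}W_{aj}\to-hq_a$ for every $a\in S$. Now $M_a\to0$ reads $\sum_bK_{ab}(y_b-y_a)q_b=-h$. With $(yq)_a=y_aq_a$ and $\mathbf 1=(1,\dots,1)$ we arrive at
$$
Kq=0,\qquad K(yq)=-h\mathbf 1 .
$$
Each of the following possibilities contradicts Lemma~\ref{pf}.
\begin{itemize}
\item If $|S|$ is even, $K$ is a singular matrix of even order.
\item If $|S|$ is odd and $h=0$, let $a=\min S$. The nonzero vector $yq-y_aq$ lies in $\ker K$ and vanishes at $a$. So the matrix for $S\setminus\{a\}$ is singular.
\item If $|S|$ is odd and $h\ne0$, then $I\ne\{1,\dots,k\}$, so all $\gamma_{ab}$ in $K$ equal $1$. From $q\cdot K(yq)=0$ we get $q\cdot\mathbf 1=0$. So $(q,0)$ lies in the kernel of $K$ bordered by $\pm\mathbf 1$.
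\end{itemize}

\emph{Case 2: all active pairs stay apart.} Since $\mu_i\le1$, an active pair has bounded distance, and both of its weights have positive limits. As $E=1$, some $\mu_{i_0}$ has a positive limit. After a translation in $t$ we may assume $t_{i_0}=0$. Let $S$ be the set of $a$ with $\lim\mu_a>0$ and $t_a$ bounded. The limits of these $t_a$ are distinct, because $\omega_{ab}\le1$.

Between consecutive elements of $S$ choose a gap $l$ with $\lim d_l>0$. An active pair which meets $S$, or which straddles such a gap, is contained in $S$. We pass to the limit in these $F_l$ and in $M_a$, $a\in S$. This shows that the limit configuration is a critical point of the function obtained from $Q_\tau$ by keeping only the indices in $S$. But a dilation preserves every $\omega_{ab}$, so by \eqref{dil} this function has a positive derivative along dilations. This is again a contradiction.
\end{proof}

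\begin{lemma}\label{ps}
The following holds on $\cD$ and, for odd $k$, on $\cD_e$.

a) $\Psi$ satisfies the Palais--Smale condition and its critical set is compact.

b) For large $L$, the forward flow of $-\nabla Q/|\nabla Q|$ preserves $\Psi^{-L}$ and $\cN$, and it carries every compact subset of $\Psi^{-L}$ into $\cN$ in finite time.
\end{lemma}

\begin{proof}
By Proposition~\ref{key} and \eqref{rest} there is $E_0>0$ such that $\nabla\Psi\cdot\nabla Q/|\nabla Q|\ge1$ wherever $E\ge E_0$. On $\{E\le E_0\}$ the function $Q$ is bounded and every term of \eqref{rest} is bounded below. So $\Psi$ is bounded below there. If in addition $\Psi\le c$, then all $\log\mu_i$ and $t_i$ are bounded, and $\omega_{l,l+1}\le E_0$ keeps $d_l$ away from $0$. Hence $\{E\le E_0\}\cap\Psi^c$ is compact, which gives the Palais--Smale condition.

The derivatives of $\Psi$ are rational in $(\La,\rho)$. The critical set is thus semialgebraic, hence a finite union of connected smooth manifolds. So there are finitely many critical values, and a) follows.

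For large $L$ we have $E>E_0$ on $\Psi^{-L}$. There the flow decreases $\Psi$, and it decreases $Q$ at a rate of at least $cE_0$. This proves b).
\end{proof}

\section{The existence of the solutions}\label{exist}

Parts a) and b) of Theorem~\ref{main} rest on three lemmas, in which $m\ge2$.

\begin{lemma}\label{even}
Let $k=2m$. Every $\widetilde\Psi\in C^1(\cD)$ which equals $\Psi$ outside a compact set has a critical point.
\end{lemma}

\begin{lemma}\label{zero}
Let $k=2m+1$. Then $\deg(\nabla\Psi,D,0)=0$ for every open ball $D$ of $\cD_e$ containing all critical points of $\Psi|_{\cD_e}$.
\end{lemma}

\begin{lemma}\label{box}
Let $k=2m+1$. There is a bounded open set $\cO_m\subset\cD_e$ with $\deg(\nabla\Psi,\cO_m,0)=\pm1$. On $\overline{\cO_m}$ the positive points $r_1<\dots<r_m$ satisfy $r_j<\frac14r_{j+1}$ for $j<m$, and $r_m<\frac12$.
\end{lemma}

We first show how the solutions are obtained from them.

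\begin{proof}[Proof of Theorem~\ref{main} a), b)]
a) Let $\chi\in C_c^\infty(\cD)$ equal $1$ near the critical set of $\Psi$. By Lemma~\ref{even}, $\Psi+\chi(\Psi_\eps-\Psi)$ has a critical point. For small $\eps$ this point lies in the interior of $\{\chi=1\}$, so it is critical for $\Psi_\eps$. Proposition~\ref{red} gives the solution.

b) Take $D\supset\overline{\cO_m}$ in Lemma~\ref{zero}. Then $\nabla\Psi$ has nonzero degree both on $\cO_m$ and on $D\setminus\overline{\cO_m}$. For small $\eps$, $\Psi_\eps|_{\cD_e}$ therefore has a critical point in each of these sets. They give $u_{1,\eps}$ and $u_{2,\eps}$ respectively. As $\eps\to0$ the two points accumulate on disjoint compact sets. A point $z\in\cD_e$ is determined by the class of $\varphi_z$ modulo sign and rotations. So Lemma~\ref{lim} shows that the two solutions are different in the stated sense.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{even}]
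For $i<k$ put $y_i=(\rho_k-\rho_i)^{-1}$ and $\nu_i=\La_iy_i^n$. Then $y_1<\dots<y_{k-1}$ and
\begin{equation}\label{inv}
\tfrac12\Qs=\sum_{i<j<k}(-1)^{i+j+1}\frac{\nu_i\nu_j}{(y_j-y_i)^n}+\La_k\sum_{i<k}(-1)^{i+1}\nu_i .
\end{equation}
Define $\pi:\cD\to\R^{m-1}$ by $\pi_i=\nu_{2i-1}-\nu_{2i}$. Equal neighbouring weights were also used, for $k=4$, in \cite{BDP2}.

We claim that $\pi\ne0$ on $\cN$. Let $\pi=0$, and group the indices $1,\dots,k-2$ into couples $(2i-1,2i)$. In \eqref{inv} the interaction inside a couple is positive. Two couples at $a<b<c<d$ contribute a positive multiple of
$$
(c-b)^{-n}+(d-a)^{-n}-(c-a)^{-n}-(d-b)^{-n},
$$
which is positive by convexity. A couple at $a<b$ and the point $c=y_{k-1}$ contribute a positive multiple of $(c-b)^{-n}-(c-a)^{-n}>0$. The last sum in \eqref{inv} equals $\nu_{k-1}$. Hence $Q>\Qs>0$, as claimed.

Next we construct a map $\Gamma$ from $Z=[-1,1]^{m-1}$ to $\cD$. For $v\in Z$ let $v_i^\pm=\max\{\pm v_i,0\}$. With a small $\eta>0$ set
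$$
y_1=1,\qquad y_{2i}-y_{2i-1}=y_{2i+1}-y_{2i}=\eta^{v_i^+},\qquad \nu_{2i}=v_i^-\qquad(1\le i<m),
$$
and take $\La_k=1$ and $\nu_j=\frac1{4m}$ for odd $j$. If $\nu_{2i}\ne0$, then $y_{2i}$ has distance at least $1$ from all other $y_j$. So the right side of \eqref{inv} is at most
$$
\frac14-\frac34\sum_iv_i^--\frac1{16m^2}\sum_i\big(2\eta^{v_i^+}\big)^{-n}.
$$
This is negative if some $v_i=-1$. For small $\eta$ it is also negative if some $v_i=1$.

Now add a small positive constant to all $\nu_{2i}$, and put $\rho_k=0$, $\rho_i=-1/y_i$, $\La_i=\nu_iy_i^{-n}$. Finally apply a dilation with a small factor. It makes $\Qr$ uniformly small and multiplies $\pi$ by a positive constant. We obtain a continuous map $\Gamma:Z\to\cD$ with
$$
\Gamma(\pa Z)\subset\cN,\qquad \pm\pi_i(\Gamma(v))>0\ \text{ if }v_i=\pm1 .
$$
Thus $\pi\circ\Gamma|_{\pa Z}$ is homotopic to the inclusion in $\R^{m-1}\setminus\{0\}$. So $\Gamma|_{\pa Z}$ is not null-homotopic in $\cN$.

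Suppose $\widetilde\Psi$ has no critical point. It satisfies the Palais--Smale condition. Take $L$ so large that Lemma~\ref{ps} b) applies and that $\Psi,\widetilde\Psi>-L$ where they differ. By \eqref{scal} we may assume $\Gamma(\pa Z)\subset\Psi^{-L-1}$. The deformation lemma moves $\Gamma$ into $\Psi^{-L}$ without changing it on $\pa Z$. The flow of Lemma~\ref{ps} b) then moves it into $\cN$, and keeps the image of $\pa Z$ in $\cN$. So $\Gamma|_{\pa Z}$ is null-homotopic in $\cN$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{zero}]
All sets in this proof are taken in $\cD_e$. Consider the equation
$$
\frac{dz}{d\tau}=2\omega_{1k}(z)\,\frac{\nabla Q_\tau(z)}{|\nabla Q_\tau(z)|^2},\qquad\tau\ge0 .
$$
By Proposition~\ref{key} the right side is smooth, and bounded for bounded $\tau$. Along solutions $Q_\tau(z(\tau))$ is constant. The maps $\eta_\tau:z(\tau)\mapsto z(0)$ are therefore defined on all of $\cD_e$, with $\eta_0=\mathrm{id}$ and $Q\circ\eta_\tau=Q_\tau\le Q$.

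Let $K\subset\cN$ be compact, and let $K'\supset K$ be a closed ball. For large $\bar\tau$ we have $Q_{\bar\tau}<0$ on $K'$. Then $\eta_\tau(K)\subset\cN$ for all $\tau$, and $\eta_{\bar\tau}(K')\subset\cN$. Hence $\cN\neq\emptyset$ and $K$ is contractible in $\cN$.

Now let $L$ be large. By Lemma~\ref{ps} b), a compact subset of $\Psi^{-L}$ can be deformed within $\Psi^{-L}$ into $\cN$. It can then be contracted in $\cN$, and \eqref{scal} moves this contraction into $\Psi^{-L}$. Thus $\Psi^{-L}$ has the homology of a point. So has $\Psi^L$, which is a deformation retract of $\cD_e$ by Lemma~\ref{ps} a). The Poincar\'e--Hopf formula for functions satisfying the Palais--Smale condition \cite[Chapter~II]{Ch} states that $\deg(\nabla\Psi,D,0)$ is the Euler characteristic of the pair $(\Psi^L,\Psi^{-L})$. This is $0$.
\end{proof}

The proof of Lemma~\ref{box} needs some preparation. Put
$$
\kappa(\sigma)=\sinh^{-n}\sigma+\cosh^{-n}\sigma,\qquad \ell=-\frac{\kappa'}{n\kappa}.
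$$
The function $\kappa$ is a decreasing diffeomorphism of $(0,\infty)$.

\begin{lemma}\label{ell}
There is $\vartheta=\vartheta(N)\in(1,\frac32)$ such that $\kappa(\sigma)\le2$ implies $\sigma>\log2$ and $\ell(\sigma)-1\le(\vartheta-1)(1-2^{-n})$.
\end{lemma}

\begin{proof}
With $y=\tanh\sigma$ we have $\kappa=(y^{-2}-1)^{n/2}+(1-y^2)^{n/2}$ and
$$
\ell-1=\frac{(1-y)(1-y^{n+1})}{y(1+y^n)}\le(y^{-1}-1)(1-y^n).
$$
Let $y_n=\frac58$ for $n=1,2$, $y_n=\frac{13}{20}$ for $n=3,4,5$, and $y_n=\frac23$ for $n\ge6$. For $n=1,3,6$ the value of $\kappa$ at $y=y_n$ exceeds $2.02$, $2.03$, $2.12$ respectively. By the power mean inequality it exceeds $2$ for all $n$. Hence $\kappa\le2$ implies $y>y_n>\frac35=\tanh\log2$.

It remains to check that $(y_n^{-1}-1)(1-y_n^n)<\frac12(1-2^{-n})$. This is clear for $n\ge6$. For $n=1,\dots,5$ the left side is less than $0.23$, $0.37$, $0.40$, $0.45$, $0.48$, and the right side is $\frac14,\frac38,\frac7{16},\frac{15}{32},\frac{31}{64}$.
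\end{proof}

Let $k=2m+1$. We describe a point of $\cD_e$ by the weight $2\la_0$ at $r_0=0$ and the weights $\la_j$ at $\pm r_j$, $1\le j\le m$. Write
$$
(1-s)^{-n}+(1+s)^{-n}=\sum_{p\ge0}c_ps^p,\qquad c_p\ge0,\quad c_0=2 .
$$
Define sequences indexed by $p\ge0$, with $0^0=1$, by
$$
A_j(p)=B_{2m+1-j}(p)=\la_jr_j^p\quad(0\le j\le m),\qquad B_j(p)=\la_jr_j^{-n-p}\quad(1\le j\le m).
$$
The $B_j$ with $j>m$ represent the images of the bubbles under inversion in $\pa\cB$. For $0\le\theta\le1$ let
$$
\langle A,B\rangle_\theta=\sum_pc_p\Big(1+\frac{2\theta p}n\Big)A(p)B(p),\qquad \langle A,B\rangle=\langle A,B\rangle_0 .
$$
With $a_j=\la_j^2(2r_j)^{-n}$, $1\le j\le m$, we have
\begin{align*}
\tfrac12\Psi={}&\frac12\sum_{i,j=0}^m(-1)^{i+j}\langle A_i,A_j\rangle-\sum_{0\le i<j\le m}(-1)^{i+j}\langle A_i,B_j\rangle\\
&-\frac12\sum_{j=1}^ma_j-\frac12\log(2\la_0)-\sum_{j=1}^m\log\la_j .
\end{align*}
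We introduce the alternating sums
$$
\alpha_l=\sum_{i=0}^l(-\theta)^{l-i}A_i,\qquad \beta_l=\sum_{j=l}^{2m+1}(-\theta)^{j-l}B_j,
$$
and, for $0\le l\le m$, the numbers
$$
L_{l+1}=\langle\alpha_l,B_{l+1}\rangle,\qquad R_l=\langle A_l,\beta_{l+1}\rangle,\qquad T_l=\langle\alpha_l,\beta_{l+1}\rangle_\theta .
$$
Since $\alpha_l=A_l-\theta\alpha_{l-1}$ and $\beta_l=B_l-\theta\beta_{l+1}$,
\begin{equation}\label{diff}
T_l-T_{l-1}=\langle A_l,\beta_{l+1}\rangle_\theta-\langle\alpha_{l-1},B_l\rangle_\theta\qquad(1\le l\le m).
\end{equation}
Let $D_0=\la_0\pa_{\la_0}$ and $D_j=\la_j\pa_{\la_j}+\frac2nr_j\pa_{r_j}$. The operator $D_j$ multiplies $A_j$ by $1+\frac{2p}n$ and $B_j$ by $-(1+\frac{2p}n)$, and it annihilates $a_j$. For $\theta=1$ this gives
$$
(D_0+\dots+D_l)\tfrac12\Psi=T_l-l-\tfrac12,\qquad \la_j\pa_{\la_j}\tfrac12\Psi=L_j+R_j-a_j-1,
$$
where $0\le l\le m$ and $1\le j\le m$. For any $\theta\in[0,1]$ let $\cF_\theta:\cD_e\to\R^{2m+1}$ be the map formed by these right sides. Then $\cF_1$ and $\nabla\Psi$ have the same zeros and, up to sign, the same degree.

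As coordinates we use $a_1,\dots,a_m$ and $w_l=\langle A_l,B_{l+1}\rangle$, $0\le l\le m$. Put $r_{m+1}=1/r_m$, $a_{m+1}=a_m$ and $e^{-2\sigma_l}=r_l/r_{l+1}$. Then $w_0=2\la_0\la_1r_1^{-n}$ and
\begin{equation}\label{w}
w_l=\sqrt{a_la_{l+1}}\,\kappa(\sigma_l),\qquad\langle A_l,B_{l+1}\rangle_1=\ell(\sigma_l)\,w_l\qquad(1\le l\le m).
\end{equation}
From $(w,a)$ one recovers first the $\sigma_l$, then the $r_j$, and then the $\la_j$. So $(w,a)$ is a diffeomorphism of $\cD_e$ onto $(0,\infty)^{2m+1}$. We define $\cO_m$ by
\begin{gather}
w_{j-1}<2a_j\ \ (1\le j\le m),\qquad w_j<2a_j\ \ (2\le j\le m),\qquad w_1^2<4a_1a_2,\label{O1}\\
\tfrac14(l+1)<w_l<10(l+1)\ \ (0\le l\le m),\qquad a_j<31j\ \ (1\le j\le m).\label{O2}
\end{gather}
This set has compact closure in $\cD_e$. The next lemma allows an error in the equations, which will be needed in Section~\ref{profile}.

\begin{lemma}\label{apriori}
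There is $\delta>0$, depending only on $N$, with the following property. If $\theta\in[0,1]$ and a point of $\overline{\cO_m}$ satisfies
\begin{equation}\label{approx}
|T_l-l-\tfrac12|\le\delta(l+\tfrac12),\qquad|L_j+R_j-a_j-1|\le\delta j
\end{equation}
for $0\le l\le m$ and $1\le j\le m$, then it lies in $\cO_m$.
\end{lemma}

\begin{proof}
\emph{Step 1: estimates valid on all of $\overline{\cO_m}$.} By \eqref{w} and \eqref{O1},
\begin{equation}\label{kap}
\kappa(\sigma_l)\le2\qquad(1\le l\le m).
\end{equation}
We have $w_l\ge2A_l(0)B_{l+1}(0)$ and $A_j(0)B_j(0)=2^na_j$. The quotients $A_{j-1}/A_j$ and $B_{j+1}/B_j$ are largest at $p=0$. Therefore, termwise,
\begin{equation}\label{mono}
A_{j-1}\le\frac{w_{j-1}}{2^{n+1}a_j}A_j,\qquad B_{j+1}\le\frac{w_j}{2^{n+1}a_j}B_j\qquad(1\le j\le m).
\end{equation}
Together with \eqref{O1} and $B_{2m+1-j}=A_j$ this yields
\begin{equation}\label{geo}
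A_{j-1}\le2^{-n}A_j\ \ (1\le j\le m),\qquad B_{j+1}\le2^{-n}B_j\ \ (2\le j\le2m).
\end{equation}
Let $q=1-2^{-n}\ge\frac12$. The alternating sums then satisfy $qA_l\le\alpha_l\le A_l$ for all $l$, and $qB_l\le\beta_l\le B_l$ for $l\ge2$. Hence, for $1\le l\le m$,
\begin{equation}\label{LR}
qw_l\le L_{l+1}\le w_l,\qquad qw_l\le R_l\le w_l,\qquad T_l\ge\tfrac14w_l .
\end{equation}
If $0\le A\le A_l$ and $0\le B\le B_{l+1}$, then \eqref{w}, \eqref{kap} and Lemma~\ref{ell} give
$$
\langle A,B\rangle_\theta-\langle A,B\rangle\le(\ell(\sigma_l)-1)w_l\le(\vartheta-1)\,qw_l .
$$
With \eqref{diff} and \eqref{LR} we conclude that, for $1\le l\le m$,
\begin{equation}\label{T}
T_l\le\vartheta\min\{L_{l+1},R_l\},\qquad T_l-T_{l-1}\le\vartheta R_l-L_l .
\end{equation}
Finally $L_1=w_0$, and $T_0=\langle A_0,B_1-\theta\beta_2\rangle\le w_0$.

\emph{Step 2: the inequalities \eqref{O1} are strict.} Choose $\zeta>0$ with $\vartheta^{-1}>\frac23+\zeta$. Then choose $0<\delta<\zeta/14$ with $(1-\delta)\vartheta^{-1}\ge\frac23+\zeta$. Note that $\delta<\frac1{42}$. By \eqref{approx} and \eqref{T},
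\begin{equation}\label{low}
\min\{L_{l+1},R_l\}\ge(\tfrac23+\zeta)(l+\tfrac12)\ge1+\zeta l\qquad(1\le l\le m).
\end{equation}
So $R_j>1+\delta j$ for $j\ge1$, and $L_j>1+\delta j$ for $j\ge2$. Since $a_j\ge L_j+R_j-1-\delta j$, we get
$$
a_j>L_j\ge\tfrac12w_{j-1}\quad(j\ge1),\qquad a_j>R_j\ge\tfrac12w_j\quad(j\ge2).
$$
It remains to estimate $w_1$. From $L_1\ge T_0\ge\frac12(1-\delta)$ and $R_1>1+3\delta$ we obtain
$$
a_1\ge R_1-\tfrac12-\tfrac32\delta>\tfrac12R_1\ge\tfrac14w_1 .
$$
Since $a_1>L_1=w_0$, \eqref{mono} gives $A_0\le\frac14A_1$, and so $L_2\ge\frac34w_1$. By \eqref{T} and \eqref{approx}, $R_2\ge\frac23(L_2+1-4\delta)$. Using \eqref{low} we find
$$
a_2\ge L_2+R_2-1-2\delta\ge\tfrac43L_2+\tfrac13(L_2-1-14\delta)>w_1 .
$$
Hence $4a_1a_2>w_1^2$.

\emph{Step 3: the inequalities \eqref{O2} are strict.} For $l\ge1$, \eqref{LR} and \eqref{low} give
$$
\tfrac23(l+\tfrac12)<w_l\le4(1+\delta)(l+\tfrac12).
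$$
We know that $w_0\ge\frac12(1-\delta)$. Since $T_1>T_0$, \eqref{T} gives $w_0=L_1<\frac32w_1\le9(1+\delta)<10$. Finally $a_j\le w_{j-1}+w_j+\delta j<31j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{box}]
By Lemma~\ref{apriori} no $\cF_\theta$ vanishes on $\pa\cO_m$. The components of $\cF_0$ are $w_l-l-\frac12$ and $w_{j-1}+w_j-a_j-1$. So $\cF_0$ is an invertible affine map of $(w,a)$. Its zero $w_l=l+\frac12$, $a_j=2j-1$ lies in $\cO_m$. Hence $\deg(\cF_1,\cO_m,0)=\pm1$. The bounds on the radii follow from \eqref{kap} and Lemma~\ref{ell}.
\end{proof}

\section{The profile of the solutions}\label{profile}

As in \cite{BDP}, we read off the sign of the normal derivative from the limit profile. For $z\in\cD_e$ and $x\in\pa\cB$, Poisson's formula gives
$$
-\pa_\nu\varphi_z(x)=n\sum_{j=0}^m(-1)^j\la_j\Pi(r_j,x_1),
$$
where
$$
\Pi(r,s)=\frac{1-r^2}{(1+r^2)^{N/2}}\bigg[\Big(1-\frac{2rs}{1+r^2}\Big)^{-N/2}+\Big(1+\frac{2rs}{1+r^2}\Big)^{-N/2}\bigg].
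$$
In this section $c$ and $C$ denote positive constants which depend only on $N$.

\begin{proof}[Proof of Theorem~\ref{main} c)]
The position of the bubbles is given by Lemma~\ref{box}. The bracket in $\Pi$ is at least $2$, and by convexity it is nondecreasing in $r\in[0,1)$. Hence
$$
\Pi(r,s)\le\tfrac43\big(\tfrac54\big)^{N/2}\,\Pi(r',s)\qquad\text{for }0\le r\le r'\le\tfrac12 .
$$
On $\overline{\cO_m}$ we have $r_m<\frac12$, and $\la_{j-1}\le2^{-n}\la_j$ by \eqref{geo}. Thus
$$
\frac{\la_{j-1}\Pi(r_{j-1},s)}{\la_j\Pi(r_j,s)}\le\frac53\Big(\frac{\sqrt5}4\Big)^n\le\frac{5\sqrt5}{12}<1 .
$$
So the last term of the alternating sum decides its sign, and
\begin{equation}\label{sign}
(-1)^{m+1}\pa_\nu\varphi_z\ge c\la_m\quad\text{on }\pa\cB,\qquad\text{for all }z\in\overline{\cO_m}.
\end{equation}
The claim follows from Lemma~\ref{lim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} d)]
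We shift the index and construct, for large $m$, a chain with $2m+3$ bubbles. To a configuration $z\in\overline{\cO_m}$ we add two bubbles of weight $\la$ and sign $(-1)^{m+1}$ at $\pm re_1$, with $r$ close to $1$. The reduced energy $\widehat\Psi$ of the enlarged configuration satisfies
$$
\tfrac12\widehat\Psi=\tfrac12\Psi(z)+\tfrac12\la^2S(r)+\la\Phi_z(r)-\log\la,
$$
where
$$
S(r)=(1-r^2)^{-n}+(1+r^2)^{-n}-(2r)^{-n},\qquad\Phi_z(r)=(-1)^m\varphi_z(re_1).
$$

\emph{Step 1: coordinates.} The function $G(re_1,se_1)/(1-r)$ is smooth for $\frac34\le r\le1$, $|s|\le\frac12$, and $\la_j\le2^{j-m}\la_m$. With \eqref{sign} this gives
$$
\Phi_z(r)=\la_m(1-r)b_z(r),\qquad\|b_z\|_{C^1[3/4,1]}\le C,\qquad b_z(1)\ge c .
$$
By \eqref{O1} and \eqref{O2}, $a_m\ge m/8$ and $\kappa(\sigma_m)=w_m/a_m\ge1/124$. Hence $r_m\ge c$ and $\la_m^2\ge cm$.

Fix $r_*=r_*(N)\in(\frac34,1)$ such that $S,S'>0$, $b_z\ge c$ and $\Phi_z'<0$ on $[r_*,1)$. Put
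$$
X=\la^2S(r),\qquad Y=\la\Phi_z(r),\qquad \Sigma=\big(\tfrac1{2N},1\big)^2 .
$$
On $[r_*,1)$ the quotient $X/Y^2=S/\Phi_z^2$ has a positive derivative, and it increases from $O(1/m)$ to $\infty$. For large $m$ we may therefore use $(z,X,Y)$ as coordinates on a neighbourhood of $\overline{\cO_m}\times\overline\Sigma$. On this set
$$
\frac1{2N}\le\frac X{Y^2}\le\frac C{m(1-r)^N},
$$
so $r\to1$ uniformly as $m\to\infty$. Below, $o(1)$ refers to this uniform limit.

\emph{Step 2: the degree.} All derivatives are taken in the variables $\la_j,r_j,\la,r$. We have
\begin{equation}\label{outer}
\la\pa_\la\tfrac12\widehat\Psi=X+Y-1,\qquad(1-r)\pa_r\tfrac12\widehat\Psi=\tfrac n2X-Y+o(1).
\end{equation}
The invertible affine map $\cF'=(X+Y-1,\frac n2X-Y)$ vanishes at $(\frac2N,\frac nN)\in\Sigma$.

The derivatives $(D_0+\dots+D_j)\frac12\widehat\Psi$ and $\la_j\pa_{\la_j}\frac12\widehat\Psi$ differ from the corresponding components of $\cF_1(z)$ by derivatives of $\la\Phi_z(r)$. These are bounded by
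$$
C\la(1-r)\sum_{i\le j}\la_i\le C\,2^{j-m}.
$$
For large $m$ this is at most $\frac\delta2(j+1)$ for all $0\le j\le m$, with $\delta$ from Lemma~\ref{apriori}.

Consider the linear homotopy from the full system of derivatives to $\cF_1\times\cF'$. Each of its zeros satisfies \eqref{approx}, so $z\notin\pa\cO_m$. By \eqref{outer} each zero also satisfies
\begin{equation}\label{XY}
(X,Y)=\big(\tfrac2N,\tfrac nN\big)+o(1),
\end{equation}
so $(X,Y)\notin\pa\Sigma$. Hence $\nabla\widehat\Psi$ has degree $\pm1$ on $\cO_m\times\Sigma$. For each fixed large $m$, Proposition~\ref{red} gives an even $(2m+3)$-chain $u_{2,\eps}$. Its parameters accumulate, as $\eps\to0$, at critical points of $\widehat\Psi$ in this set. Since $r>\frac34$, it is different from the chain in c).

\emph{Step 3: the normal derivative.} The limit profile $\widehat\varphi$ at such a critical point satisfies
$$
\psi(x):=(-1)^{m+1}\pa_\nu\widehat\varphi(x)=(-1)^{m+1}\pa_\nu\varphi_z(x)-n\la\Pi(r,x_1),\qquad x\in\pa\cB .
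$$
On the equator $x_1=0$ we have $\la\Pi(r,0)\le C\la(1-r)\le C/\la_m$. By \eqref{sign}, $\psi\ge c\la_m-C/\la_m>0$ there for large $m$.

At the pole we have $(-1)^{m+1}\pa_\nu\varphi_z(e_1)=\la_mb_z(1)$ and $(1-r)\Pi(r,1)=(2^{n+1}+o(1))S(r)$. So \eqref{XY} gives
$$
\la(1-r)\psi(e_1)=Y-2^{n+1}nX+o(1)=\frac nN\,(1-2^N)+o(1)<0
$$
for large $m$. By Lemma~\ref{lim}, $\pa_\nu u_{2,\eps}$ has opposite signs at the poles and on the equator when $\eps$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Albouy, R. Moeckel, \emph{The inverse problem for collinear central configurations}, Celestial Mech. Dynam. Astronom. 77 (2000), 77--91.

\bibitem{BLR} A. Bahri, Y.Y. Li, O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. Partial Differential Equations 3 (1995), 67--93.

\bibitem{BX} A. Bahri, Y. Xu, \emph{Recent Progress in Conformal Geometry}, Imperial College Press, 2007.

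\bibitem{BDP} T. Bartsch, T. D'Aprile, A. Pistoia, \emph{On the profile of sign-changing solutions of an almost critical problem in the ball}, Bull. Lond. Math. Soc. 45 (2013), 1246--1258; arXiv:1208.5903.

\bibitem{BDP2} T. Bartsch, T. D'Aprile, A. Pistoia, \emph{Multi-bubble nodal solutions for slightly subcritical elliptic problems in domains with symmetries}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 1027--1047; arXiv:1208.5892.

\bibitem{BMP} T. Bartsch, A.M. Micheletti, A. Pistoia, \emph{On the existence and the profile of nodal solutions of elliptic equations involving critical growth}, Calc. Var. Partial Differential Equations 26 (2006), 265--282.

\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{CGJL} H. Chen, J. Ge, K. Jia, Z. Lu, \emph{On a conjecture of Bahri--Xu}, arXiv:2101.10023.

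\bibitem{Fe} D.L. Ferrario, \emph{Pfaffians and the inverse problem for collinear central configurations}, arXiv:2006.13049.

\bibitem{GT} M. Grossi, F. Takahashi, \emph{Nonexistence of multi-bubble solutions to some elliptic equations on convex domains}, J. Funct. Anal. 259 (2010), 904--917.

\bibitem{Han} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.

\bibitem{Jo} W. Johnson, \emph{Pfaffian positivity for convex kernels and optimal matching bounds}, arXiv:2610.24371.

\bibitem{MP} M. Musso, A. Pistoia, \emph{Tower of bubbles for almost critical problems in general domains}, J. Math. Pures Appl. 93 (2010), 1--40.

\bibitem{PRV} A. Pistoia, G.M. Rago, G. Vaira, \emph{Sign-changing multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions}, arXiv:2608.21239.

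\bibitem{PW} A. Pistoia, T. Weth, \emph{Sign changing bubble tower solutions in a slightly subcritical semilinear Dirichlet problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 325--340.

\bibitem{RVW} G.M. Rago, G. Vaira, Y. Wu, \emph{A sharp dimensional threshold for polygonal bubbling in an almost critical problem}, arXiv:2611.27859.

\bibitem{Rey} O. Rey, \emph{Proof of two conjectures of H. Brezis and L.A. Peletier}, Manuscripta Math. 65 (1989), 19--37.

\end{thebibliography}

\end{document}
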